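# Causal Structure of a Spatially Coherent Black Hole with an Arbitrary Evaporation Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Penrose diagram of a spatially coherent black hole is constructed for every law of evaporation that ends in finite time. The diagram is insensitive to the way the evaporation ends, but the four-dimensional causal structure is not. If $\int dt/R_H$ diverges as the horizon radius $R_H$ shrinks to zero, the endpoint is a single point of the future causal boundary and the space-time is past reflecting. If the integral converges, the endpoint is a sphere of boundary points and past reflectivity fails. Steady evaporation is the borderline reflecting case, while Hawking's law is not reflecting. As a consequence, there are smooth space-times with the standard evaporation diagram that violate the causality hypothesis of the singularity theorems designed for evaporating black holes.

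## 1 Introduction

Much of what is believed about the causal structure of an evaporating black hole has been read from a Penrose diagram. Such a diagram records only radial motion, and it is usually drawn for one convenient mass function. One would like to know how much of the picture depends on the evaporation law, and how much survives when angular motion is restored.

The river coordinates for black holes [2, 3, 4] are well suited to these questions. Brown and Lindesay [1] used them to construct the diagram of a black hole whose mass decreases at a constant rate. Their conformal coordinates require that constant rate, as do those later used for accretion [5]. Lindesay and Sheldon [6] treated one nonlinear mass function numerically, and Schindler, Aguirre and Kuttner [7] computed diagrams for models built from null shells.

General arguments show that complete evaporation conflicts with global hyperbolicity [9, 10] and with causal continuity [11]. A weaker property has been thought to survive. A space-time is *past reflecting* if

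$$q\in\overline{I^+(p)}\ \Longrightarrow\ p\in\overline{I^-(q)},$$

and *future reflecting* if the converse holds. Minguzzi [12] inferred from the evaporation diagram, citing [1] and [8] among others, that the space-time is past reflecting but not future reflecting. He then proved Penrose's singularity theorem with past reflectivity in place of global hyperbolicity. The quantum singularity theorem of Engelhardt and Nagar [13] uses the same hypothesis.

This paper constructs the diagram for an arbitrary mass function and then examines the full four-dimensional geometry. For a mass scale $R_M(t)$ that vanishes at $t=0$, the following three statements are shown to be equivalent:

- the space-time is past reflecting;
- the endpoint of evaporation is a single point of the future causal boundary, rather than a sphere;
- the integral $\displaystyle\int^{0}dt\,\Big(\int_t^0\sqrt{R_M(t')}\,dt'\Big)^{-2/3}$ diverges.

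All three hold for the steady law of [1], and all three fail for Hawking's law $R_M\propto|t|^{1/3}$. Past reflectivity therefore cannot be read from the diagram. The proofs also cover mass scales that depend on $r$.

Integral tests that separate point-like from spherical ideal boundaries are known for static and multiwarped space-times [15, 16]. The same distinction has been studied for dust collapse [17] and for black hole interiors [18]. Section 2.5 adapts that idea. The test for the evaporation endpoint and its equivalence with past reflectivity appear to be new.

## 2 Geometry of an Arbitrarily Evaporating Black Hole

### 2.1 Form of the metric

With $c=1$, the metric is that of [1, 6]:

$$ds^2=-dt^2+(dr+\beta\,dt)^2+r^2d\omega^2,\qquad \beta=\sqrt{R_M(t,r)/r}. \tag{2.1}$$

The black hole exists for $t_0<t<0$. It has either always existed ($t_0=-\infty$), as in [1], or is born at a finite time $t_0$, as in [6]. The manifold $M$ is $\mathbb R\times\mathbb R^3$ with the points $r=0$, $t_0\le t\le 0$ removed. The removed point $t=r=0$ is the endpoint $E$.

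A profile $\beta\ge0$ will be called *admissible* if it satisfies three conditions.

- **(A1)** $\beta$ and $\partial_r\beta$ are continuous for $r>0$, and $\beta$ is bounded on $r\ge1$ during each bounded time interval.
- **(A2)** $\beta=0$ where $t\ge r$ and where $t\le t_0$.
- **(A3)** $\partial_r\beta\le0$ for $t<0$, and $\beta\to\infty$ as $r\to0$ for each $t\in(t_0,0)$.

Every continuous function $R_M(t)$ that is positive on $(t_0,0)$ and zero elsewhere gives an admissible profile. It need not be monotonic or differentiable. Condition (A2) also leaves room for radiation outside the future light cone of $E$.

The function $t$ has a unit time-like gradient, so $M$ is stably causal. Time-like curves are taken to be piecewise $C^1$ and parameterized by $t$. They satisfy

$$w^2+r^2|\dot\omega|^2<1,\qquad w\equiv\dot r+\beta . \tag{2.2}$$

In particular $\dot r<1$. In Cartesian form, Eq. (2.2) reads $\dot{\mathbf x}=\mathbf w-\beta\hat{\mathbf x}$ with $|\mathbf w|<1$. The field $\beta\hat{\mathbf x}$ is locally bounded on $M$ and locally Lipschitz in $\mathbf x$. The notation $p\ll q$ means $q\in I^+(p)$.

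Weak regularity in time is needed even for the model of [1]. For $R_M=R_M(t)$, the Ricci scalar has magnitude $3|\partial_t\sqrt{R_M}|\,r^{-3/2}$. Under steady evaporation this diverges at every radius as $t\to0^-$, so the curvature is not regular away from the origin, as was stated in [1]. The divergence is mild. In terms of $\chi=\frac23r^{3/2}+\int_0^t\sqrt{R_M}\,dt'$, the metric is $-dt^2+d\chi^2/r+r^2d\omega^2$, which is $C^1$. Fully smooth examples are given in Section 2.7.

### 2.2 Evolution of the horizon

Outgoing rays, free-fall lines and ingoing rays are the solutions of

$$\dot r=w-\beta(t,r) \tag{2.3}$$

with $w=1$, $0$ and $-1$ respectively. Solutions with the same $w$ do not cross. By (A3), **the gap between two of them cannot decrease with time while $t<0$**. By (A1), no causal curve reaches $r=\infty$ in finite time, in either time direction.

Let $[t_1,t_2]\subset(t_0,0)$. Condition (A3) and compactness give a $\rho>0$ such that $\beta>2$ for $r\le\rho$ during this interval. Every causal curve in that strip has $\dot r<-1$. Hence a causal curve sufficiently close to a point $(T,0)$ with $T\in(t_0,0)$ reaches $r=0$ within a time $r$. Also, a causal curve defined on all of $[t_1,t_2]$ obeys

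$$r(t_1)\ge\min(\rho,\,t_2-t_1). \tag{2.4}$$

Thus nothing emerges from $r=0$ at a time in $(t_0,0)$.

Now fix $T\in(t_0,0]$ and $w\in\{1,0,-1\}$, and solve Eq. (2.3) backwards from $r(T)=\epsilon$. By the gap property, the solutions for $\epsilon$ and $\epsilon'$ differ by at most $|\epsilon-\epsilon'|$, so they converge uniformly as $\epsilon\to0$. By Eq. (2.4), the limit is positive on $(t_0,T)$. It is therefore a solution $r^T_w(t)$ that vanishes as $t\to T$. The gap property shows that it is the only such solution. Write

$$R_H=r^0_{1},\qquad R_F=r^0_0,\qquad R_I=r^0_{-1}$$

for the three curves that end at $E$. The first will turn out to be the event horizon.

The outgoing ray and the free-fall line stay close together. If $r_0^T\le r_1^T$ at some time, then $r_1^T-r_0^T$ grows at a rate of at least $1$ from then on, which is impossible. So $r_0^T>r_1^T$, and (A3) gives $\frac{d}{dt}(r_0^T-r_1^T)\ge-1$. Integrating up to $T$,

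$$0<r^T_0(t)-r^T_1(t)\le T-t . \tag{2.5}$$

Suppose that $\int^Tdt/r_0^T$ converges. Since $r_0^T$ is non-increasing,

$$\frac{T-t}{r_0^T(t)}\le\int_t^T\frac{dt'}{r_0^T(t')}\longrightarrow0 .$$

Equation (2.5) then gives $r_1^T/r_0^T\to1$. The opposite implication below is immediate from $r_1^T<r_0^T$, so

$$\Lambda_T\equiv\int^T\frac{dt}{r_0^T}<\infty\quad\Longleftrightarrow\quad\int^T\frac{dt}{r_1^T}<\infty . \tag{2.6}$$

Only the convergence at the upper limit matters here.

### 2.3 Construction of conformal coordinates

Light-cone coordinates can be obtained without solving Eq. (2.3), by labelling each ray according to its fate.

Every ingoing ray reaches $r=0$. Let $v$ be its time of arrival, so that

$$t<v\le t+r. \tag{2.7}$$

Each real value of $v$ labels exactly one ray, and that ray extends back to $t=-\infty$. This follows from Section 2.2 for $t_0<v\le0$, and from the flatness near the center for other $v$. On each slice of constant $t$, the function $v$ is thus an increasing bijection from $r>0$ onto $(t,\infty)$.

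Outgoing rays are of three kinds.

- A ray that reaches $r=0$ at a time $T\in(t_0,0]$ is given the label $u=-T$.
- A ray that crosses $t=0$ at a radius $\rho>0$ is given the label $u=-\rho$. It remains in $r>t$, because the line $r=t$ is itself an outgoing ray.
- A ray in the flat region $t\ge r$ is given the label $u=t-r$.

The list is complete. Indeed $r-t$ cannot increase along a ray, so a ray through a point with $0<t<r$ has crossed $t=0$ at a positive radius. On each slice with $t>t_0$, the function $u$ is a decreasing bijection onto $(-\infty,|t|)$.

Monotonic bijections between intervals are continuous, and the labels are carried by continuous flows. Hence $u$ and $v$ are continuous on the half-plane $r>0$. They extend continuously to the regular center.

By Eq. (2.2), the slope of a time-like curve lies strictly between the two null slopes. Therefore **both $u$ and $v$ strictly increase along time-like curves**. In the same way, $u$ strictly increases along ingoing rays and $v$ along outgoing rays.

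The limits at the singularity are

$$(u,v)\to(-T,\,T)\quad\text{as }(t,r)\to(T,0)\text{ with }t<T,\qquad T\in(t_0,0]. \tag{2.8}$$

For $v$, this follows from Eq. (2.7). For $u$ with $T<0$, the outgoing ray ends within a time $r$. For $u$ with $T=0$, the definition and $\dot r\le1$ give $t-r\le u<|t|$.

It remains to find the range of $u$ along an ingoing ray. Choose a point on the ray with $t<0$, and consider any outgoing ray that lies outside it at that time. By (A3), their separation grows at a rate of at least $2$ while it is positive, so they met at an earlier time. Arbitrarily negative labels occur among such outgoing rays, since the ray with label $-\rho$ has $r\ge\rho+t$ for $t<0$. Hence $u\to-\infty$ into the past along every ingoing ray.

Let $\Phi(v)$ be the limit of $u$ at the future end of the ingoing ray $v$. Equation (2.8) and flatness give

$$\Phi(v)=|v|\qquad(v>t_0). \tag{2.9}$$

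If $t_0$ is finite, then $u=f(t-r)$ in the initial flat region, where $f$ is continuous, increasing and less than $|t_0|$. In that case $\Phi(v)=f(v)$ for $v<t_0$, and $\Phi(t_0)=f(t_0^-)$.

The map $(t,r)\mapsto(u,v)$ is therefore a continuous bijection onto the set $u<\Phi(v)$. By invariance of domain, it is a homeomorphism.

### 2.4 Penrose diagram of the black hole

Plotting $\tanh u$ and $\tanh v$ along the two diagonals gives a finite diagram.

**Theorem 1.** *For every admissible profile, $(u,v)$ maps the half-plane $r>0$ homeomorphically onto the region $u<\Phi(v)$, and the coordinate lines are the radial light rays. If $t_0=-\infty$, this region is $u<|v|$, whatever the evaporation law. If $t_0$ is finite, only the part $v\le t_0$ of the boundary depends on the profile.*

For $t_0=-\infty$ the diagram is a diamond with its upper left quarter removed. The horizontal edge $u=-v>0$ is the space-like singularity, and the vertical edge $u=v>0$ is the final regular center. They meet at $E$.

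For finite $t_0$, any labels in $[\Phi(t_0),|t_0|)$ belong to rays that start at the birth point $(t_0,0)$. These form the light-like edge found in [5, 6]. If there are no such rays, $\Phi$ is continuous and the diagram is Hawking's [8].

Four sets will be used repeatedly:

$$B=\{u\ge0,\ v<0\},\qquad P=\{u<0,\ v<0\},\qquad C=\{t=r>0\},\qquad F=\{t>r\}.$$

The set $B$ consists of the points with $t<0$ and $u\ge0$. No time-like curve leaves it, since $u<0$ on the slice $t=0$. From every other point an outgoing ray escapes to infinity. So $B$ is the black hole and $R_H$ is its event horizon.

A past-directed causal curve can fail to reach a slice $t=t_1\in(t_0,0)$ only by running into $E$, and this is possible exactly from $F\cup C$. So $C$ is the Cauchy horizon of these slices.

The diagram determines radial chronology in the following way.

**Radial connection.** *Let $x,y$ be points of the diagram with $u(x)<u(y)$ and $v(x)<v(y)$. If $u(x)<0$ or $v(y)<0$, then a radial time-like curve runs from $x$ to $y$.*

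To see this, first move $x$ slightly to the future and $y$ slightly to the past if they lie on the regular center. The point $z$ with coordinates $(u(x),v(y))$ is in the diagram, since $u(x)<u(y)<\Phi(v(y))$. It precedes $y$ on the ingoing ray through $y$.

A negative label $u$ belongs to one ray, and a non-negative label belongs to at most one ray in $v<0$. The last hypothesis therefore places $z$ on the outgoing ray through $x$, later than $x$. The two rays cross transversally at $z$. For small $\epsilon$, the solution of Eq. (2.3) from $x$ with $w=1-\epsilon$ still crosses the solution into $y$ with $w=-1+\epsilon$. Together they form the required curve.

In particular, every $p\in P$ precedes every point of the final regular center. Consequently

$$F\subset I^+(p)\quad\text{and}\quad C\subset\overline{I^+(p)}\qquad\text{for all }p\in P. \tag{2.10}$$

### 2.5 Angular structure of the endpoint

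The points of the future causal boundary are the sets $I^-(\gamma)$, where $\gamma$ is a future-inextendible time-like curve [14]. They are called terminal indecomposable past sets (TIPs).

Suppose that $t\to T<\infty$ along $\gamma$. Since $r-t$ decreases, $r$ has a limit. Inextendibility forces this limit to be zero and $T$ to lie in $[t_0,0]$. The case $T=t_0$ gives only the flat cone $t+r<t_0$. For $T\in(t_0,0]$, the TIP is determined by its part in $t>t_0$, so attention can be restricted to the slab $t_0<t<0$.

Write events as $(x,\omega)$, with $x$ in the diagram and $\omega\in S^2$, and let $d$ denote angular distance. For a radial time-like curve $c$, define

$$L(c)=\int\frac{\sqrt{1-w^2}}{r}\,dt . \tag{2.11}$$

By Eq. (2.2), a time-like curve with radial projection $c$ can turn through any angle less than $L(c)$, and through no greater angle. Let $\Theta(x,y)$ be the supremum of $L$ over radial time-like curves from $x$ to $y$, or zero if there are none. Then

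$$(x,\theta)\ll(y,\omega)\quad\Longleftrightarrow\quad d(\theta,\omega)<\Theta(x,y). \tag{2.12}$$

Let $P_T$ be the part of the slab with $u<-T$ and $v<T$. This is the region $r_1^T<r<r_{-1}^T$. For $x\in P_T$, define

$$\Theta_T(x)=\sup_{y\in P_T}\Theta(x,y).$$

Let $\gamma=(c(t),\omega(t))$ be any time-like curve that ends at $(T,0)$. By Eq. (2.8) and the monotonicity of $u$ and $v$, both $\gamma$ and its past lie over $P_T$. By radial connection, each $y\in P_T$ can be joined to $c(t)$ for all sufficiently late $t$. Therefore

$$\Theta(x,c(t))\nearrow\Theta_T(x)\qquad\text{as }t\to T. \tag{2.13}$$

This limit does not depend on $\gamma$. There are now two cases.

*Suppose that $\Lambda_T=\infty$.* The free-fall line $r_0^T$ has $w=0$, so its value of $L$ is $\Lambda_T$. Every $x\in P_T$ can be joined to this line, and hence $\Theta_T(x)=\infty$. By Eqs. (2.12) and (2.13), the part of $I^-(\gamma)$ in the slab is $P_T\times S^2$ for every $\gamma$.

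*Suppose that $\Lambda_T<\infty$.* Curves over $P_T$ satisfy $|\dot\omega|<1/r<1/r_1^T$, which is integrable by Eq. (2.6). Hence $\omega(t)$ has a limit $\omega$, and

$$0<\Theta_T(x)\le\int_{t(x)}^T\frac{dt}{r_1^T}. \tag{2.14}$$

The part of $I^-(\gamma)$ in the slab is then

$$P_{T,\omega}=\{(x,\theta):\ x\in P_T,\ d(\theta,\omega)<\Theta_T(x)\}. \tag{2.15}$$

Indeed, a point of this set precedes $\gamma(t)$ at late times, by Eqs. (2.12) and (2.13). Conversely, suppose $(x,\theta)\ll\gamma(t)$, and follow the connecting curve and then the rest of $\gamma$. The total angle turned is at least $d(\theta,\omega)$. It is strictly less than the value of $L$ for this curve, which is at most $\Theta_T(x)$.

Every $\omega$ occurs, since the free-fall line can be followed in any fixed direction. Different directions give different sets, since the bound (2.14) tends to zero as $t(x)\to T$. This proves the following.

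**Theorem 2.** *For $T\in(t_0,0]$, the time-like curves ending at $(T,0)$ define exactly one TIP if $\Lambda_T=\infty$. If $\Lambda_T<\infty$, they define exactly one TIP for each direction $\omega\in S^2$. In particular, the endpoint $E$ is a point or a sphere according as $\int^0dt/R_H$ diverges or converges.*

The only other TIPs are the cone of the birth point and the pasts of curves with $t\to\infty$. If $\beta=0$ for all $t\ge0$, the latter correspond to $\mathscr I^+\cup\{i^+\}$ of Minkowski space, since they are determined by their parts in $t>0$. This gives the entire future causal boundary for every mass scale $R_M(t)$.

### 2.6 Reflectivity of the space-time

Future reflectivity always fails, as expected from [11, 12]. Take $p$ on the horizon and $q\in F$. Then $I^-(p)\subset P\subset I^-(q)$ by Eq. (2.10), so $p\in\overline{I^-(q)}$. However, $I^+(p)$ lies in $t<0$.

Past reflectivity depends on the structure of the endpoint.

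**Spherical endpoint.** Suppose that $\Lambda_0<\infty$, and let $q\in C$ have direction $\omega_q$. A time-like curve that ends at $q$ has $u<0$ before it arrives. It therefore satisfies $r>R_H$ while $t<0$, and $r>t$ afterwards.

On the second part of the curve, put $\sigma=t/r\in[0,1)$. Since $\beta\ge0$,

$$-\frac{d}{dt}\arccos\sigma=\frac{1-\sigma w+\sigma\beta}{r\sqrt{1-\sigma^2}}\ \ge\ \frac{\sqrt{1-w^2}}{r}\ >\ |\dot\omega| . \tag{2.16}$$

The middle step uses the identity $(1-\sigma w)^2-(1-\sigma^2)(1-w^2)=(\sigma-w)^2$. Thus the curve turns through at most $\pi/2$ after $t=0$, whatever mass lies outside the cone. Every point $(x,\theta)\in I^-(q)$ in the slab consequently obeys

$$d(\theta,\omega_q)\le\frac\pi2+\int_{t(x)}^0\frac{dt}{R_H}. \tag{2.17}$$

Now take $p$ on the free-fall line $R_F$, in the direction $-\omega_q$. By Eq. (2.6), its time can be chosen so late that the integral in Eq. (2.17) is less than $\pi/2$. A whole neighborhood of $p$ then violates Eq. (2.17), so $p\notin\overline{I^-(q)}$. Yet $p\in P$, so $q\in\overline{I^+(p)}$ by Eq. (2.10). The space-time is not past reflecting.

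**Point-like endpoint.** Suppose that $\Lambda_0=\infty$. First,

$$P\subset I^-(q)\qquad\text{for all }q\in F\cup C. \tag{2.18}$$

Indeed, a curve from any point of $P$ can join $R_F$ radially, turn into the direction of $q$ while following $R_F$, and then reach $q$ by radial connection.

Now let $q\in\overline{I^+(p)}$, and take time-like curves $\gamma_n$ from $p$ to points $q_n\to q$. Speeds are bounded near $p$ and near $q$. So either $q=p$, which is trivial, or $t(q)>t(p)$. In the latter case the curves can be shortened or prolonged so that $t(q_n)=t(q)$. They lie in a bounded set, because $\dot r<1$.

Suppose that a subsequence stays a positive distance from the removed points. Write $\gamma_n$ as $\dot{\mathbf x}=\mathbf w_n(t)-\beta\hat{\mathbf x}$, and solve the same equation backwards from $q$, with the same function $\mathbf w_n(t)$. The solution is time-like. By Gronwall's inequality, it stays within a fixed multiple of $|q_n-q|$ of $\gamma_n$. This produces points of $I^-(q)$ that converge to $p$, as required.

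Otherwise, along a subsequence, there are times $t_n$ such that $\gamma_n(t_n)$ tends to a removed point $(T,0)$. The speed bounds near $p$ and $q$ give $t(p)<T<t(q)$, and Eq. (2.7) gives $v(p)\le T$. The case $t_0<T<0$ is impossible, because $\gamma_n$ would reach the singularity before the time $t(q)$. In the two remaining cases it suffices to show that every $p'\ll p$ lies in $I^-(q)$.

*Case $T=0$.* The bound $\dot r<1$ gives $r(q)\le t(q)$, so $q\in F\cup C$. The curves cross the slice $t=0$, so $u(p)<0$. Since also $v(p)\le0$, every $p'\ll p$ lies in $P$, and Eq. (2.18) applies.

*Case $T=t_0$.* Here $v(p')<t_0$, so $p'\ll z\ll z'$ for two points $z,z'$ of the initial regular center. For large $n$, the point $\gamma_n(t_n)$ lies inside the outgoing ray from $z'$. Hence $u(q)\ge u(z')>u(z)$, and also $v(q)>t_0>v(z)$. If $u(z)<0$, radial connection gives $z\ll q$. If $u(z)\ge0$, the curves $\gamma_n$ enter $B$, so $t(q)<0$ and $u(q)>0$. Then $v(q)<0$, and radial connection again gives $z\ll q$.

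Together with Eq. (2.6), this proves the main result.

**Theorem 3.** *Every admissible space-time is stably causal and fails to be future reflecting. It is past reflecting if and only if*

$$\int^0\frac{dt}{R_H(t)}=\infty,\qquad\text{or equivalently}\qquad\int^0\frac{dt}{R_F(t)}=\infty. \tag{2.19}$$

*This holds exactly when the endpoint is a single point of the future causal boundary.*

When $\beta=0$ for all $t\ge0$, the failure can be described exactly. For a spherical endpoint and $q\in C$,

$$P_{0,\omega}\subset I^-(q)\quad\Longleftrightarrow\quad d(\omega,\omega_q)\le\pi/2 . \tag{2.20}$$

Necessity follows from Eq. (2.17). For sufficiency, the strict inequality in Eq. (2.15) places each $p\in P_{0,\omega}$ in some $P_{0,\omega'}$ with $d(\omega',\omega_q)<\pi/2$. By radial connection, $p$ precedes the point of the slice $t=0$ with direction $\omega'$ and any sufficiently small radius $\rho$. In flat space, that point precedes $q$ whenever $\rho<2\,t(q)\cos d(\omega',\omega_q)$.

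An observer arriving at the Cauchy horizon has therefore seen the approach to exactly one closed hemisphere of the endpoint. By Eq. (2.10), the other hemisphere enters the observer's past all at once when the Cauchy horizon is crossed.

### 2.7 Particular evaporation laws

For $R_M=R_M(t)$, the free-fall equation integrates to

$$r_0^T(t)=\left(\frac32\int_t^T\sqrt{R_M(t')}\,dt'\right)^{2/3}. \tag{2.21}$$

Inserting this into Eq. (2.19) gives the test stated in the Introduction. For $T<0$, the radius (2.21) is of order $(T-t)^{2/3}$, so each point of the space-like singularity is a sphere. At the endpoint one finds the following.

| $R_M$ as $t\to0^-$ | Order of $R_F$ | Endpoint | Past reflecting |
|---|---|---|---|
| $\lvert t\rvert^p$, $p\ge1$ | $\lvert t\rvert^{(p+2)/3}$ | point | yes |
| $\lvert t\rvert\log^k(1/\lvert t\rvert)$, $k\le3$ | $\lvert t\rvert\log^{k/3}(1/\lvert t\rvert)$ | point | yes |
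| $\lvert t\rvert\log^k(1/\lvert t\rvert)$, $k>3$ | $\lvert t\rvert\log^{k/3}(1/\lvert t\rvert)$ | sphere | no |
| $\lvert t\rvert^p$, $0<p<1$ | $\lvert t\rvert^{(p+2)/3}$ | sphere | no |

The model of [1] has $p=1$, and the mass function of [6] vanishes faster than any power. Both are past reflecting. Hawking's law $\dot R_M\propto-R_M^{-2}$ has $p=1/3$ and is not.

The failure is not caused by the weak regularity at $t=0$. Take $t_0$ finite, and let $R(t)$ be smooth and positive on $(t_0,0)$. Let it equal $|t|^{1/3}$ near $0$ and $(t-t_0)^{1/3}$ near $t_0$, in suitable units. Let $R_I$ be the last ingoing ray for this mass scale. Choose a smooth positive $\ell(t)$ that equals $2R_I$ near $0$ and $t-t_0$ near $t_0$. Finally, let $\phi$ be smooth and non-increasing, with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. Set

$$\beta=\sqrt{R(t)/r}\;\phi\big(r/\ell(t)\big)\quad\text{for }t_0<t<0,\qquad\beta=0\quad\text{otherwise}. \tag{2.22}$$

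This profile is admissible. It is $C^\infty$ on $M$, because $\ell\to0$ at both ends. Near $t=0$ it is unchanged in the region $r\le2R_I$, so $R_F$ is unchanged and $\Lambda_0<\infty$.

No outgoing ray starts at the birth point. Such a ray would have $r\le t-t_0$, hence $\beta\ge(t-t_0)^{-1/3}>1$ and $\dot r<0$ at early times. The diagram is therefore Hawking's.

The space-time also contains no compact space-like hypersurface. At a maximum of $v$, such a hypersurface would have to touch an ingoing light cone from one side, which is impossible. Repeating the construction with $R=|t|$ near $0$ gives a second example, with $\Lambda_0=\infty$.

**Corollary.** *There are two smooth, stably causal space-times without compact space-like hypersurfaces, both having Hawking's diagram for formation and complete evaporation, such that one is past reflecting and the other is not. In the non-reflecting one, the mass at the horizon follows Hawking's law near the end.*

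Nor is the failure caused by the absence of mass at infinity. In the version of Eq. (2.22) with $t_0=-\infty$, add the term $\psi(t/r)(1+r/R_0)^{-1/2}$. Here $\psi\ge0$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. The sum is smooth and admissible, and $R_M\to R_0$ as $r\to\infty$ at every time. Increasing $\beta$ cannot decrease $R_F$, since by (A3) a deficit could never close before $t=0$. Hence $\Lambda_0$ remains finite, and this space-time of constant total mass is not past reflecting either.

## 3 Conclusions

The diagram that Brown and Lindesay obtained for steady evaporation is a case of a construction valid for every admissible law. The same universality limits what a diagram can show. Space-times with the same diagram can have different causal boundaries and different reflectivity, and the single integral (2.19) decides both.

The mechanism is angular. When the horizon shrinks slowly enough, an observer close to it can still circle the black hole any number of times before the end. When it shrinks faster, different directions lose contact with one another before the endpoint is reached. The far side then becomes visible discontinuously at the Cauchy horizon.

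The singularity theorems of [12, 13] remain valid. Their hypothesis of past reflectivity has been verified here, in four dimensions, for the models of [1] and [6]. It is false for Hawking's law in the same family of metrics, so it has to be checked separately for each model of evaporation.

These results are geometric. No field equation has been imposed, and Hawking's law has been continued through the Planck regime as an idealization. Nothing is asserted about metrics that are not of the form (2.1), and the angular structure of the past causal boundary has not been classified.
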